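\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\bf A Short Proof of Global Well-Posedness for Compressible Nematic Liquid Crystal Flows with Small Energy and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Li, Xu and Zhang proved that the simplified compressible Ericksen--Leslie system in $\R^3$ has a unique global classical solution when the initial energy is small relative to the $\dot H^\beta$-norm of the data, $\beta>1/2$. Large oscillations and vacuum are allowed. We give a simpler proof of their full theorem, including the large-time behavior. Comparing the solution with its own mollified initial data shows that the energy dissipation stays small when integrated against $t^{-1/2}$. One differential inequality then bounds the density, under no a priori assumption other than a density bound.

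\section{Introduction}

In the theory of Ericksen and Leslie, a nematic liquid crystal is a fluid carrying a unit vector field that records the mean orientation of its molecules. We study the simplified compressible model
\begin{align}
\rho_t+\dv(\rho u)&=0,\label{mass}\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P(\rho)&=\mu\Delta u+(\mu+\lambda)\na\dv u-\na d\cdot\Delta d,\label{mom}\\
d_t+u\cdot\na d&=\Delta d+|\na d|^2d\label{dir}
\end{align}
in $\R^3$. The unknowns are the density $\rho\ge0$, the velocity $u\in\R^3$ and the director $d\in\mathbb S^2$. We assume
\[
\mu>0,\quad 2\mu+3\lambda\ge0,\qquad P(\rho)=A\rho^\gamma,\quad A>0,\quad\gamma>1.
\]
Given a constant $\tilde\rho\ge0$ and a unit vector $\one$, we prescribe
\begin{equation}\label{data}
(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0),\qquad(\rho,u,d)\to(\tilde\rho,0,\one)\quad\text{as }|x|\to\infty .
\end{equation}

Local strong solutions with vacuum were constructed by Huang, Wang and Wen \cite{HWW}. For constant $d$ the system is the isentropic Navier--Stokes system, for which Huang, Li and Xin \cite{HLX} obtained global classical solutions with small energy and vacuum, building on Hoff's estimates \cite{H95,H02}. Li, Xu and Zhang \cite{LXZ} extended this result to \eqref{mass}--\eqref{data} and weakened its compatibility condition. Global strong solutions have since been obtained under other smallness conditions, for the Navier--Stokes equations in \cite{Li,Wen,XZ} and for heat-conducting liquid crystals in \cite{LT,LZ}. Those conditions involve $\|\na u_0\|_{L^2}$ or stronger norms of the data, so they do not cover the range $1/2<\beta<1$ of \cite{LXZ}. Our aim is a short proof of the theorem of \cite{LXZ} in the whole range.

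We write $\int f=\int_{\R^3}f\,dx$, $\|f\|_p=\|f\|_{L^p(\R^3)}$, and
\begin{gather*}
D^{k,r}=\{f\in L^1_{\rm loc}:\na^kf\in L^r\},\qquad D^k=D^{k,2}\ \ (k\ge2),\qquad D^1=\{f\in L^6:\na f\in L^2\},\\
\|f\|_{\dot H^\beta}^2=\int|\xi|^{2\beta}|\hat f(\xi)|^2d\xi .
\end{gather*}
The far-field condition on $d_0$ means that $d_0-\one\in D^1$. The initial energy is
\[
C_0\triangleq\int\Big(G(\rho_0)+\frac12\rho_0|u_0|^2+\frac12|\na d_0|^2\Big),
\]
where
\begin{equation}\label{G}
G(\rho)\triangleq\rho\int_{\tilde\rho}^\rho\frac{P(s)-P(\tilde\rho)}{s^2}\,ds
=\frac{P(\rho)-P(\tilde\rho)-P'(\tilde\rho)(\rho-\tilde\rho)}{\gamma-1}.
\end{equation}

\begin{thm}[Li--Xu--Zhang \cite{LXZ}]\label{main}
Let $M_1,M_2>0$, $\bar\rho\ge\tilde\rho+1$, $\beta\in(1/2,1]$ and $q\in(3,6)$. Suppose that
\begin{gather*}
0\le\rho_0\le\bar\rho,\qquad\big(\rho_0-\tilde\rho,\,P(\rho_0)-P(\tilde\rho)\big)\in H^2\cap W^{2,q},\qquad|d_0|=1,\\
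u_0,\na d_0\in\dot H^\beta\cap D^1\cap D^2,\qquad\|u_0\|_{\dot H^\beta}\le M_1,\qquad\|\na d_0\|_{\dot H^\beta}\le M_2,
\end{gather*}
and that, for some $g\in L^2$,
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\na\dv u_0+\na P(\rho_0)+\na d_0\cdot\Delta d_0=\rho_0^{1/2}g .
\end{equation}
There is $\ve>0$, depending only on $\mu,\lambda,A,\gamma,\bar\rho,\beta,M_1,M_2$, with the following property. If $C_0\le\ve$, then \eqref{mass}--\eqref{data} has a unique global classical solution such that $0\le\rho\le2\bar\rho$ and, for all $0<\tau<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
(\rho-\tilde\rho,\,P(\rho)-P(\tilde\rho))\in C([0,T];H^2\cap W^{2,q}),\\
u\in C([0,T];D^1\cap D^2)\cap L^\infty(\tau,T;D^3\cap D^{3,q}),\\
u_t\in L^\infty(\tau,T;D^1\cap D^2)\cap H^1(\tau,T;D^1),\\
\na d\in C([0,T];H^2)\cap L^\infty(\tau,T;H^3),\\
\na d_t\in C([0,T];L^2)\cap H^1(\tau,T;L^2).
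\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{decay}
\lim_{t\to\infty}\Big(\|\rho-\tilde\rho\|_p+\int\rho^{1/2}|u|^4+\|\na u\|_r+\|\na d\|_{W^{1,k}}\Big)=0
\end{equation}
for $r\in[2,6)$ and $k\in(2,6)$, with $p\in(\gamma,\infty)$ if $\tilde\rho=0$ and $p\in(2,\infty)$ if $\tilde\rho>0$.
\end{thm}

\begin{rem}
No result of \cite{LXZ} is used. Apart from textbook analysis, we quote a logarithmic inequality (Lemma \ref{lem:bkm}) and the local existence theorem for hyperbolic--parabolic systems with smooth data and no vacuum (stated in Section 5). We need no local theory with vacuum.
\end{rem}

We now describe the proof. In \cite{LXZ} the density bound is closed together with five other a priori bounds, one of them a second-order energy. The $\dot H^\beta$ hypothesis enters through four auxiliary linear problems and three applications of Riesz--Thorin interpolation. We replace this scheme by three steps. Let
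\[
y=\|\na u\|_2^2+\|\na^2d\|_2^2,\qquad z=\|\sqrt\rho\,(u_t+u\cdot\na u)\|_2^2+\|\na^3d\|_2^2,\qquad\sigma=\min\{1,t\}.
\]
\begin{enumerate}
\item The energy law gives $\int y\,dt\le C\ve$. The same law, relative to the time-independent field $e^{\tau\Delta}(u_0,\na d_0)$, gives $\int_0^\tau y\,dt\le C\tau^\beta$. Since $\beta>1/2$, the integral $\int\sigma^{-1/2}y\,dt$ is small.
\item A functional $Y$ comparable to $1+y$ satisfies $Y'+z/2\le CyY^2$. By the first step, $\sigma^{1/2}y$ and $\int\sigma^{1/2}z\,dt$ are bounded.
\item Hence $\int(yz)^{1/2}dt$ is small. This quantity controls the growth of $\log\rho$ along particle paths.
\end{enumerate}
Two pointwise inequalities keep the computations short. The first, $|\na d|^2\le|\Delta d|$, lets us treat the director terms together with the velocity terms. The second, \eqref{point} below, bounds the pressure by the effective viscous flux and $\dv u$. It replaces the space--time estimate of the pressure. For the higher derivatives we differentiate the momentum equation along the flow, so that no time derivatives of the density appear.

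Several ingredients are borrowed. The effective viscous flux and the energy estimates for material derivatives are Hoff's \cite{H95}. The commutator identity for $\log\rho$ is due to Lions \cite{Lions} and Desjardins \cite{Des}, and is used for small solutions in \cite{Li,LZ,XZ}. The maximum principle for $d$, combined with an interpolation inequality, is taken from Jiang, Jiang and Wang \cite{JJW}; see also \cite{LLW}. Relative energy is a standard tool \cite{FJN}, and splitting the data at scale $\sqrt\tau$ is the idea behind real interpolation. The logarithmic estimate of $\na\rho$ follows \cite{HLXs}, the time-weighted $W^{2,q}$ estimate follows \cite{HL,LXZ}, and the uniqueness argument follows \cite{CCK}. The main new point is the first step and the way it closes the other two.

Section 2 contains the auxiliary lemmas. Section 3 proves the density bound, and Section 4 the higher-order estimates. Theorem \ref{main} is proved in Section 5.

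\section{Auxiliary lemmas}

We use freely the $L^p$-boundedness of $\cR_{ij}\triangleq\partial_i\partial_j\Delta^{-1}$ for $1<p<\infty$, and the inequalities
\begin{equation}\label{sob}
\|f\|_6\le C\|\na f\|_2,\qquad\|h\|_\infty^2\le C\|h\|_6\|\na h\|_6,\qquad|h(x)-h(x')|\le C\|\na h\|_6|x-x'|^{1/2}
\end{equation}
for $f\in D^1$ and $h\in W^{1,6}$. The following inequality of Beale--Kato--Majda type is \cite[Lemma 2.3]{HLXs}.

\begin{lem}\label{lem:bkm}
If $\na u\in L^2$ and $\na^2u\in L^6$, then
\[
\|\na u\|_\infty\le C\big(\|\dv u\|_\infty+\|\curl u\|_\infty\big)\log(e+\|\na^2u\|_6)+C\|\na u\|_2+C .
\]
\end{lem}

All a priori estimates will be proved for \emph{regular solutions} on $[0,T]$. These are solutions with
\[
\tilde\rho>0,\qquad\inf\rho>0,\qquad|d|=1,\qquad(\rho-\tilde\rho,u,d-\one)\in C([0,T];H^8).
\]
Vacuum is recovered by approximation in Section 5.

Write $\dot f=D_tf=f_t+u\cdot\na f$, $(\na u)_{ij}=\partial_ju_i$ and $(\dv B)_i=\partial_jB_{ij}$. Let $\bA B=\mu B+(\mu+\lambda)(\operatorname{tr}B)I$, so that $\bA B:B\ge\mu|B|^2$ and $Lu\triangleq\dv\bA\na u$ is the Lam\'e operator. Set
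\begin{gather*}
Q=P(\rho)-P(\tilde\rho),\qquad M_{ij}=\partial_id\cdot\partial_jd-\tfrac12|\na d|^2\delta_{ij},\qquad N=QI+M,\qquad S=\bA\na u-N,\\
\nu=2\mu+\lambda,\qquad F=\nu\dv u-Q,\qquad\omega=\curl u .
\end{gather*}
Then \eqref{mass} and \eqref{mom} give
\begin{equation}\label{stress}
\dot Q=-\gamma P\dv u,\qquad\rho\dot u=\dv S=\na F-\mu\curl\omega-\dv M .
\end{equation}
We shall often use the identities
\begin{equation}\label{calc}
D_t\na f=\na\dot f-\na f\,\na u,\qquad\frac d{dt}\int f=\int(\dot f+f\dv u),\qquad\frac d{dt}\int\rho f=\int\rho\dot f .
\end{equation}
Finally, let
\[
W=\big(|\na u|^2+|\na^2d|^2\big)^{1/2},\qquad y=\|W\|_2^2,\qquad z=\|\sqrt\rho\,\dot u\|_2^2+\|\na^3d\|_2^2 .
\]

\begin{lem}\label{lem:ell}
For a regular solution with $\rho,\tilde\rho\le2\bar\rho$, there is $C=C(\mu,\lambda,A,\gamma,\bar\rho)$ such that
\begin{gather}
|\na d|^2+|M|\le CW,\qquad|D_t\na d-\na\Delta d|\le CW^{3/2},\label{pw}\\
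|\dot N|\le C\big(W+W^2+|\na d||\na^3d|\big),\label{Ndot}\\
\|Q\|_6^6+\|W\|_6^6\le C(y+z^3).\label{L6}
\end{gather}
\end{lem}

\begin{proof}
Since $|d|=1$, we have $|\na d|^2=-d\cdot\Delta d\le|\Delta d|$. By \eqref{dir},
\[
D_t\na d=\na\Delta d+\na(|\na d|^2d)-\na d\,\na u .
\]
These two facts give \eqref{pw}. Then \eqref{Ndot} follows from \eqref{stress} and $|\dot M|\le C|\na d||D_t\na d|$. Next, \eqref{stress} gives
\begin{equation}\label{Fom}
F=\Delta^{-1}\dv(\rho\dot u+\dv M),\qquad\mu\omega=\Delta^{-1}\curl(\rho\dot u+\dv M).
\end{equation}
Since $|M|\le C|\Delta d|$, we get $\|(F,\omega)\|_6\le C(\|\rho\dot u\|_2+\|M\|_6)\le Cz^{1/2}$. At each point, either $|Q|\le2|F|$ or $|Q|\le2\nu|\dv u|$. Because $Q$ is bounded, it follows that
\begin{equation}\label{point}
|Q|^6\le C\big(|F|^6+|\dv u|^2\big).
\end{equation}
This proves the bound for $Q$. The bound for $W$ follows from $\|\na u\|_6\le C\|(F,Q,\omega)\|_6$ and \eqref{sob}.
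\end{proof}

The commutator estimate that we need is elementary.

\begin{lem}\label{lem:com}
If $u\in W^{1,6}$ and $\rho\in L^\infty$, then
\[
\|\cR_{ij}(\rho u_iu_j)-u_j\cR_{ij}(\rho u_i)\|_\infty\le C\|\rho\|_\infty\|u\|_6\|\na u\|_6 .
\]
\end{lem}

\begin{proof}
The kernel of $\cR_{ij}$ is $O(|x|^{-3})$, and its Dirac part cancels in the commutator. Splitting at $|x-x'|=r$ and using \eqref{sob}, we have
\[
\int\frac{|u(x)-u(x')|\,|u(x')|}{|x-x'|^3}\,dx'\le C\|u\|_\infty\big(r^{1/2}\|\na u\|_6+r^{-1/2}\|u\|_6\big).
\]
Take $r=\|u\|_6/\|\na u\|_6$ and apply \eqref{sob} to $\|u\|_\infty$.
\end{proof}

The last lemma gives the time continuity of the density. Let $\cW\triangleq H^2\cap W^{2,q}$. This is a Banach algebra embedded in $C^1_b$.

\begin{lem}\label{lem:tr}
Let $u$ be bounded with $\na u\in L^1(0,T;\cW)$, and let $k$ and $\tilde\phi$ be constants. If $\phi$ is a bounded continuous solution of $\dot\phi+k\phi\dv u=0$ with $\phi(0)-\tilde\phi\in\cW$, then $\phi-\tilde\phi\in C([0,T];\cW)$.
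\end{lem}

\begin{proof}
Let $X_t$ be the flow of $u$. Since $u\in L^1(0,T;C^2_b)$, the first and second spatial derivatives of $X_t$ and $X_t^{-1}$ are bounded and continuous in $(x,t)$. Composition with these maps is therefore uniformly bounded on $\cW$. It is strongly continuous in $t$ because $C_c^\infty$ is dense in $\cW$. The claim now follows from
\[
\phi(t)\circ X_t=\phi(0)\exp\Big(-k\int_0^t\dv u(s)\circ X_s\,ds\Big).\qedhere
\]
\end{proof}

\section{Time-independent lower-order estimates}

The following proposition is the core of the proof.

\begin{pro}\label{pro:key}
There is $\ve\in(0,1)$, depending only on $\mu,\lambda,A,\gamma,\bar\rho,\beta,M_1,M_2$, with the following property. Let $(\rho,u,d)$ be a regular solution on $[0,T]$ whose data satisfy
\begin{equation}\label{hyp}
\tilde\rho\le\bar\rho,\qquad\rho_0\le\tfrac32\bar\rho,\qquad\|u_0\|_{\dot H^\beta}+\|\na d_0\|_{\dot H^\beta}\le M_1+M_2+1,\qquad C_0\le2\ve .
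\end{equation}
If $\rho\le2\bar\rho$ on $\R^3\times[0,T]$, then $\rho\le\frac74\bar\rho$ there.
\end{pro}

It is proved at the end of the section. Until then we assume its hypotheses and take $\ve$ as small as needed. The constants $c,C>0$ depend only on the parameters listed in the proposition. In particular, they do not depend on $\ve$, $T$, $\tilde\rho$ or $\inf\rho$. Put
\[
\sigma(t)=\min\{1,t\},\qquad\kappa=\frac{2\beta-1}{4\beta}\in\Big(0,\frac14\Big].
\]

\begin{lem}\label{lem:en}
We have $\|\na d\|_4^2\le C\ve^\kappa\|\na^2d\|_2$ and
\begin{gather}
\frac12\frac d{dt}\int\big(\rho|u|^2+|\na d|^2\big)+cy\le\int Q\dv u,\label{kin}\\
\sup_{[0,T]}\int\big(\rho|u|^2+|\na d|^2+G(\rho)+Q^2\big)+\int_0^Ty\,dt\le C\ve .\label{en}
\end{gather}
\end{lem}

\begin{proof}
Splitting the Fourier integral at $|\xi|=R=\ve^{-1/(2\beta)}$ gives
\[
\|d_0-\one\|_\infty\le C\big(R^{1/2}\|\na d_0\|_2+R^{1/2-\beta}\|\na d_0\|_{\dot H^\beta}\big)\le C\ve^\kappa .
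\]
The function $\phi=\frac12|d-\one|^2=1-d\cdot\one$ vanishes at infinity and satisfies $\dot\phi-\Delta\phi=-|\na d|^2(1-\phi)$. By the maximum principle, $\sup\phi$ does not increase while it is less than $1$. Hence $\|d-\one\|_\infty\le C\ve^\kappa$ on $[0,T]$. The first claim follows from
\[
\|\na d\|_4^4=-\int(d-\one)\cdot\dv(|\na d|^2\na d)\le C\ve^\kappa\|\na d\|_4^2\|\na^2d\|_2 .
\]
Since $\dot d\perp d$, we deduce that
\[
\int\dot d\cdot\Delta d=\|\dot d\|_2^2=\|\Delta d\|_2^2-\|\na d\|_4^4\ge\tfrac12\|\na^2d\|_2^2 .
\]
Test \eqref{mom} with $u$ and \eqref{dir} with $-\Delta d$, and add. The coupling terms cancel, and we obtain \eqref{kin}.

Since $\rho G'-G=Q$, we have $\int Q\dv u=-\frac d{dt}\int G$. It remains to check that $Q^2\le CG$. Both functions of $\rho$ vanish at $\tilde\rho$. The derivative $G'(\rho)=\int_{\tilde\rho}^\rho s^{-1}P'(s)\,ds$ has the sign of $Q$ and satisfies $|G'|\ge|Q|/(2\bar\rho)$, while $(Q^2)'=2P'Q$. Thus $Q^2\le4\bar\rho P'(2\bar\rho)G$.
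\end{proof}

The next lemma shows that the dissipation cannot concentrate near $t=0$.

\begin{lem}\label{lem:rel}
For $0<t\le\sigma(T)$ we have $\|\sqrt\rho\,(u-e^{t\Delta}u_0)(t)\|_2^2\le Ct^\beta$. Moreover,
\begin{equation}\label{crit}
\int_0^T\sigma^{-1/2}y\,dt\le C\ve^{2\kappa}.
\end{equation}
\end{lem}

\begin{proof}
Fix $\tau\in(0,1]$ and let $V=(v,b)=e^{\tau\Delta}(u_0,\na d_0)$, which does not depend on $t$. By Plancherel's theorem,
\begin{equation}\label{moll}
\|V-(u_0,\na d_0)\|_2^2+\tau\|\na V\|_2^2+\tau^2\|\na^2V\|_2^2\le C\tau^\beta .
\end{equation}
In particular, $\|\na V\|_3^2\le C\tau^{\beta-3/2}\le C\tau^{-1}$. Also $\|b\|_3\le C\|\na d_0\|_{H^\beta}\le C$. Let
\[
\mathcal E(t)=\frac12\int\big(\rho|u-v|^2+|\na d-b|^2\big).
\]
By \eqref{stress} and \eqref{calc},
\[
\mathcal E'=\frac12\frac d{dt}\int\big(\rho|u|^2+|\na d|^2\big)+\int S:\na v-\int\rho(u\cdot\na v)\cdot(u-v)+\int(\dot d-u\cdot\na d)\cdot\dv b .
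\]
By \eqref{pw} and \eqref{en}, $\|Q\|_2\le C$ and $\|S\|_2+\|\dot d\|_2+\|u\|_6\|b\|_3\le C(1+y^{1/2})$. Write $\na d=(\na d-b)+b$ in the last integral. Then \eqref{kin} and H\"older's inequality give
\[
\mathcal E'+cy\le C(1+y^{1/2})(1+\|\na V\|_2)+Cy^{1/2}\|\na V\|_3\,\mathcal E^{1/2}.
\]
Hence $\mathcal E'+\frac c2y\le C\tau^{\beta-1}+C\tau^{-1}\mathcal E$. Since $\mathcal E(0)\le C\tau^\beta$, Gronwall's inequality yields
\[
\mathcal E(t)+\int_0^ty\,ds\le C\tau^\beta\qquad\text{for }t\le\min\{\tau,T\}.
\]
Taking $\tau=t$ proves the first claim.

Extend $y$ by zero for $t>T$. With \eqref{en}, we have shown that $\int_0^\tau y\,dt\le C\min\{\ve,\tau^\beta\}$. Since $\sigma^{-1/2}=1+\frac12\int_\sigma^1\tau^{-3/2}d\tau$, Fubini's theorem gives
\[
\int_0^T\sigma^{-1/2}y\,dt\le C\ve+C\int_0^1\tau^{-3/2}\min\{\ve,\tau^\beta\}\,d\tau\le C\ve^{1-1/(2\beta)}=C\ve^{2\kappa}.\qedhere
\]
\end{proof}

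\begin{lem}\label{lem:H1}
There is a function $Y(t)$ such that
\begin{equation}\label{ode}
c(1+y)\le Y\le C(1+y),\qquad Y'+\tfrac12z\le CyY^2 .
\end{equation}
Moreover,
\begin{equation}\label{H1}
\sup_{[0,T]}\sigma^{1/2}Y+\int_0^T\sigma^{1/2}z\,dt\le C .
\end{equation}
\end{lem}

\begin{proof}
Let
\[
Y=1+\int h,\qquad h=\tfrac12\bA\na u:\na u-N:\na u+\tfrac12|\na^2d|^2 .
\]
By Lemma \ref{lem:en}, $|\int N:\na u|\le C\ve^\kappa(1+y)$, so $Y$ is comparable to $1+y$. Since $|N|+|S|\le C(1+W)$, the first identity in \eqref{calc} gives
\[
\dot h+h\dv u=S:\na\dot u+\na^2d:\na(D_t\na d)-\dot N:\na u+O(W^2+W^3).
\]
The integrals of the first two terms on the right are $-\int\rho|\dot u|^2$ and $-\int\na\Delta d:D_t\na d$. Therefore \eqref{pw} and \eqref{Ndot} give
\[
Y'+z\le C\int\big(W^2+W^3+W^{3/2}|\na^3d|\big)\le\tfrac14z+Cy+C\|W\|_3^3 .
\]
By \eqref{L6}, $\|W\|_3^3\le\|W\|_2^{3/2}\|W\|_6^{3/2}\le Cy+C(yz)^{3/4}$. Young's inequality yields $Y'+\frac12z\le C(y+y^3)$, which proves \eqref{ode}.

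Put $Z=\sigma^{1/2}Y$. Multiply \eqref{ode} by $\sigma^{1/2}$, integrate, and use \eqref{crit}:
\begin{align*}
Z(t)+\frac12\int_0^t\sigma^{1/2}z\,ds&\le C\int_0^{\sigma(T)}s^{-1/2}(1+y)\,ds+C\int_0^t\sigma^{-1/2}yZ^2\,ds\\
&\le C_1+C_2\ve^{2\kappa}\sup_{[0,t]}Z^2 .
\end{align*}
The function $Z$ is continuous and $Z(0)=0$. If $4C_1C_2\ve^{2\kappa}<1$, it cannot reach $2C_1$. This proves \eqref{H1}.
\end{proof}

\begin{lem}\label{lem:psi}
The function $\psi=\Delta^{-1}\dv(\rho u)$ satisfies $\|\psi\|_\infty\le C\ve^{\kappa/4}$ on $[0,T]$.
\end{lem}

\begin{proof}
Let $\theta=1/(2\beta+1)$ and $1/p=\theta/2+(1-\theta)/6$. Then $1-3/p\ge\kappa/2$ and $p\le6/(3-2\beta)$. We claim that $\|\rho u\|_{L^p(B)}\le C$ for every unit ball $B$. For $t\ge1$ this follows from \eqref{H1}, which gives $\|u\|_6\le C$. For $0<t\le1$, let $v=e^{t\Delta}u_0$. Lemma \ref{lem:rel}, \eqref{moll} and \eqref{H1} give
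\[
\|\rho(u-v)\|_p\le C\|\rho(u-v)\|_2^\theta\|u-v\|_6^{1-\theta}\le Ct^{\theta\beta/2-(1-\theta)/4}=C .
\]
Also $\|v\|_{6/(3-2\beta)}\le C\|u_0\|_{\dot H^\beta}$, including at $t=0$. The claim follows. The kernel of $\Delta^{-1}\dv$ is $O(|x|^{-2})$, so for $r\le1$,
\[
|\psi(x)|\le Cr^{1-3/p}\|\rho u\|_{L^p(B_1(x))}+Cr^{-1/2}\|\rho u\|_2\le Cr^{\kappa/2}+C(\ve/r)^{1/2}.
\]
Take $r=\ve^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
Since $\rho\dot u=(\rho u)_t+\dv(\rho u\otimes u)$, formula \eqref{Fom} reads
\[
F=\dot\psi+\Gamma,\qquad\Gamma=\cR_{ij}(\rho u_iu_j)-u_j\cR_{ij}(\rho u_i)+\cR_{ij}M_{ij}.
\]
As $\nu D_t\log\rho=-F-Q$, we obtain
\begin{equation}\label{log}
D_t(\nu\log\rho+\psi)=-Q-\Gamma .
\end{equation}
By \eqref{sob},
\[
\|\cR_{ij}M_{ij}\|_\infty^2\le C\|M\|_6\|\na M\|_6\le C\|\na d\|_\infty^2\|\na d\|_6\|\na^2d\|_6\le C\|W\|_2^2\|W\|_6^2 .
\]
Let $c_*=P(\frac32\bar\rho)-P(\bar\rho)>0$. Lemma \ref{lem:com}, \eqref{L6} and Young's inequality now give
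\[
\|\Gamma\|_\infty\le C\|W\|_2\|W\|_6\le Cy^{2/3}+C(yz)^{1/2}\le c_*+Cy+C(yz)^{1/2}.
\]
By \eqref{crit}, \eqref{H1} and the Cauchy--Schwarz inequality, $\int_0^T(yz)^{1/2}dt\le C\ve^\kappa$.

Suppose that some particle has density greater than $\frac74\bar\rho$ at a time $t_2$. Let $t_1<t_2$ be the last earlier time at which its density equals $\frac32\bar\rho$. Along its path, $Q\ge c_*$ on $[t_1,t_2]$. Integrating \eqref{log} along this path gives
\[
\nu\log\frac76\le2\sup_{[0,T]}\|\psi\|_\infty+C\int_0^T\big(y+(yz)^{1/2}\big)dt\le C\ve^{\kappa/4}.
\]
This is false for small $\ve$.
\end{proof}

\section{Time-dependent higher-order estimates}

The number $\ve$ is now fixed, and no further smallness is needed. We keep the hypotheses of Proposition \ref{pro:key}. A subscript $0$ denotes the value at $t=0$. Assume that
\begin{equation}\label{K}
\|\na\rho_0\|_{L^2\cap L^6}+\|Q_0\|_{\cW}+\|\na u_0\|_{H^1}+\|\na d_0\|_{H^2}+\|\rho_0^{-1/2}\dv S_0\|_2\le K .
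\end{equation}
Constants may now depend on $K$ and $q$, but still not on $\tilde\rho$ or $\inf\rho$. In particular, $y(0)+z(0)\le C$.

For a matrix field $B$, let $\cD B=\dot B+B\dv u-B(\na u)^{\mathsf T}$. Direct computation gives
\[
(D_t+\dv u)\dv B=\dv\cD B,\qquad(D_t+\dv u)(\rho v)=\rho\dot v .
\]
Applying these identities to \eqref{stress}, we find
\begin{equation}\label{diff}
\rho\ddot u=\dv\cD S,\qquad\rho D_t\ddot u=\dv\cD^2S,\qquad\cD S=\bA\na\dot u+E,
\end{equation}
where
\begin{equation}\label{E}
E=-\dot N-\bA(\na u\,\na u)+S\dv u-S(\na u)^{\mathsf T}.
\end{equation}
For the director we write $d_t-\Delta d=f\triangleq|\na d|^2d-u\cdot\na d$ and use the identity
\begin{equation}\label{heat}
\frac d{dt}\|\na v\|_2^2+\|v_t\|_2^2+\|\na^2v\|_2^2=\|v_t-\Delta v\|_2^2 .
\end{equation}

The first estimate is still uniform in time. It will also give the large-time behavior.

\begin{lem}\label{lem:H2}
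With $C$ independent of $T$,
\begin{equation}\label{H2}
\sup_{[0,T]}(y+z)+\int_0^T\big(y+z+\|\na\dot u\|_2^2+\|\na^2d_t\|_2^2+\|d_{tt}\|_2^2\big)dt\le C .
\end{equation}
Moreover, $\|W\|_6+\|(u,\na d)\|_\infty+\|d_t\|_{H^1}\le C$.
\end{lem}

\begin{proof}
By \eqref{crit} and \eqref{H1}, $\int_0^TyY\,dt\le C$. Gronwall's inequality applied to \eqref{ode} gives $y\le C$ and $\int_0^T(y+z)\,dt\le C$. Let $m=\|u\|_\infty+\|\na d\|_\infty$. By \eqref{sob} and \eqref{L6},
\[
m^2\le C(1+z^{1/2}),\qquad\|W\|_4^4\le\|W\|_2\|W\|_6^3\le C(y+z^{3/2}).
\]
By \eqref{Ndot}, $|E|\le C(W+W^2+m|\na^3d|)$. Testing the first equation of \eqref{diff} with $\dot u$ therefore gives
\begin{equation}\label{a1}
\frac d{dt}\|\sqrt\rho\,\dot u\|_2^2+\mu\|\na\dot u\|_2^2\le C\|E\|_2^2\le C(y+z)(1+z).
\end{equation}
Next, $\|\na f\|_2^2\le Cm^2y\le\frac14z+Cy$. Since $\na d_t-\na\Delta d=\na f$, it follows that
\begin{equation}\label{a2}
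\|\na d_t\|_2^2\le C(y+z),\qquad z\le C\big(y+\|\sqrt\rho\,\dot u\|_2^2+\|\na d_t\|_2^2\big).
\end{equation}
Using $u_t=\dot u-u\cdot\na u$, we have
\[
\|f_t\|_2\le C\big(m\|\na d_t\|_2+\|\na d\|_6^2\|d_t\|_6+\|\na d\|_3\|\dot u\|_6+m^2y^{1/2}\big).
\]
Since $\|\na d\|_{H^1}\le C$, identity \eqref{heat} with $v=d_t$ gives
\[
\frac d{dt}\|\na d_t\|_2^2+\|d_{tt}\|_2^2+\|\na^2d_t\|_2^2\le C\|\na\dot u\|_2^2+C(y+z)(1+z).
\]
Add a large multiple of \eqref{a1}. By \eqref{a2}, Gronwall's inequality applies with the integrable coefficient $y+z$, and \eqref{H2} follows. The remaining bounds follow from \eqref{L6}, \eqref{a2} and \eqref{dir}.
\end{proof}

In the rest of this section $C$ may also depend on $T$, and it stays bounded when $T$ does. Set
\[
a(t)=1+\|\na\dot u\|_2+\|\na^2d_t\|_2,\qquad\text{so that}\qquad\int_0^Ta^2dt\le C .
\]
We use the elliptic estimate for $Lu=\rho\dot u+\na P+\dv M$:
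\begin{equation}\label{lame}
\|\na^{j+2}u\|_p\le C\big(\|\na^j(\rho\dot u)\|_p+\|\na^{j+1}P\|_p+\|\na^{j+1}M\|_p\big),\qquad j=0,1,\quad2\le p\le6 .
\end{equation}

\begin{lem}\label{lem:grad}
On $[0,T]$,
\begin{gather}
\|(\na\rho,\na P)\|_{L^2\cap L^6}+\|\na^2u\|_2\le C,\label{b1}\\
\|\na u\|_\infty+\|\na^2u\|_6+\|\na u_t\|_2+\|\na^3u\|_2+\|\na^4d\|_2\le Ca .\label{b2}
\end{gather}
\end{lem}

\begin{proof}
For $\phi=\rho$ or $\phi=P$, and $p=2$ or $p=6$, the transport equation gives
\begin{equation}\label{b3}
\frac d{dt}\|\na\phi\|_p\le C\|\na u\|_\infty\|\na\phi\|_p+C\|\na^2u\|_p .
\end{equation}
Lemma \ref{lem:H2} gives $\|\na M\|_{L^2\cap L^6}\le C$ and $\|(F,\omega)\|_6\le C$. By \eqref{Fom}, $\|\na(F,\omega)\|_6\le Ca$. Hence $\|(\dv u,\omega)\|_\infty\le Ca^{1/2}$ by \eqref{sob}. Put $\Phi=e+\|\na P\|_6$. Then \eqref{lame} and Lemma \ref{lem:bkm} give
\[
\|\na^2u\|_6\le C(a+\Phi),\qquad\|\na u\|_\infty\le Ca^{1/2}\log(a+\Phi)\le Ca\log\Phi .
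\]
By \eqref{b3}, $\Phi'\le Ca\Phi\log\Phi$, so $\Phi\le C$. This bounds the first two terms of \eqref{b2}. Since $\|\na^2u\|_2\le C(1+\|\na P\|_2)$, the other cases of \eqref{b3} give \eqref{b1}.

Let $h$ be any product of components of $\rho,u,d,\na d$. We now know that $\|h\|_\infty+\|\na h\|_3\le C$, and therefore
\begin{equation}\label{mult}
\|\na(hv)\|_2\le C\|\na v\|_2\qquad\text{for }v\in D^1 .
\end{equation}
Thus $u\cdot\na u$, $\na M$ and $\na f$ are bounded in $D^1$, and $\|\na(\rho\dot u)\|_2\le Ca$. The rest of \eqref{b2} follows from $u_t=\dot u-u\cdot\na u$, \eqref{lame} and $\Delta d=d_t-f$.
\end{proof}

\begin{lem}\label{lem:ddot}
We have
\begin{equation}\label{c0}
\sup_{[0,T]}\big(ta^2+t^2\|\na^2\dot u\|_2^2\big)+\int_0^T\big(t\|\na d_{tt}\|_2^2+t\|\na^2\dot u\|_2^2+t^2\|\na\ddot u\|_2^2\big)dt\le C .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{mult}, $\|\na f_t\|_2\le C\|\na(u_t,d_t,\na d_t)\|_2\le Ca$. Apply \eqref{heat} to $v=\na d_t$, multiply by $t$ and integrate:
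\begin{equation}\label{c1}
\sup_{[0,T]}t\|\na^2d_t\|_2^2+\int_0^Tt\|\na d_{tt}\|_2^2\,dt\le C .
\end{equation}

We next estimate $E$. By \eqref{mult}, $\|D_t\na d\|_{H^1}+\|\dot M\|_{H^1}\le Ca$. Since
\[
D_t^2=\partial_t^2+2u\cdot\na\partial_t+\dot u\cdot\na+u_iu_j\partial_i\partial_j,
\]
we also have
\[
\|\ddot M\|_2\le C\big(\|D_t^2\na d\|_2+\|D_t\na d\|_4^2\big)\le C\big(\|\na d_{tt}\|_2+a^2\big).
\]
By \eqref{stress} and \eqref{E}, $E+\dot M$ is bilinear in $\na u$ and $\Lambda=(\na u,P,S)$. Lemma \ref{lem:grad} gives
\[
\|\na\Lambda\|_2\le C,\qquad\|\Lambda\|_\infty+\|\dot\Lambda\|_2\le Ca .
\]
Hence $\|E\|_{H^1}+\|\cD S\|_2\le Ca$ and $\|\dot E\|_2\le C(\|\na d_{tt}\|_2+a^2)$. The latter bound then also holds for
\[
\cD^2S-\bA\na\ddot u=\dot E-\bA(\na\dot u\,\na u)+(\cD S)\dv u-(\cD S)(\na u)^{\mathsf T}.
\]

Test the first two equations of \eqref{diff} with $\ddot u$, and apply \eqref{calc} to $|\na\dot u|^2$. This gives
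\begin{gather}
\|\sqrt\rho\,\ddot u\|_2^2\le Ca\|\na\ddot u\|_2,\label{c2}\\
\frac d{dt}\|\sqrt\rho\,\ddot u\|_2^2+\mu\|\na\ddot u\|_2^2\le C\big(\|\na d_{tt}\|_2^2+a^4\big),\qquad
\frac d{dt}\|\na\dot u\|_2^2\le2a\|\na\ddot u\|_2+Ca^3 .\notag
\end{gather}
Let $H=1+t\|\na\dot u\|_2^2+t^2\|\sqrt\rho\,\ddot u\|_2^2$. By \eqref{c1}, $ta^2\le CH$. The three inequalities combine to give
\[
H'+\mu t^2\|\na\ddot u\|_2^2\le Cat\|\na\ddot u\|_2+Ca^2H+Ct\|\na d_{tt}\|_2^2 .
\]
By Young's and Gronwall's inequalities, $H$ and $\int_0^Tt^2\|\na\ddot u\|_2^2\,dt$ are bounded. Then \eqref{c2} bounds $\int_0^Tt\|\sqrt\rho\,\ddot u\|_2^2\,dt$. Finally, $L\dot u=\rho\ddot u-\dv E$ gives $\|\na^2\dot u\|_2\le C(\|\sqrt\rho\,\ddot u\|_2+a)$, and \eqref{c0} follows.
\end{proof}

\begin{lem}\label{lem:top}
We have
\begin{equation}\label{d0}
\sup_{[0,T]}\big(\|Q\|_{\cW}+t\|\na u\|_{\cW}+t\|\na^2u_t\|_2\big)+\int_0^T\big(\|\na u\|_{\cW}+t^2\|\na u_{tt}\|_2^2\big)dt\le C .
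\end{equation}
\end{lem}

\begin{proof}
Let $a_1=a+\|\na\dot u\|_q$ and $\theta=3/2-3/q<1$. By interpolation,
\[
\|\na\dot u\|_q\le Ca^{1-\theta}\|\na^2\dot u\|_2^\theta\le Ct^{-\theta/2}\big(a+t^{1/2}\|\na^2\dot u\|_2\big).
\]
So \eqref{c0} gives $ta_1\le C$ and $\int_0^Ta_1\,dt\le C$.

Write $\|\cdot\|_*=\|\cdot\|_2+\|\cdot\|_q$. We have $\|\dot u\|_\infty\le Ca_1$, and $\|\na^2M\|_*\le C\|\na d\|_{H^3}\le Ca$. Hence \eqref{lame} and Lemma \ref{lem:grad} give
\[
\|\na u\|_{\cW}\le C\big(a_1+\|\na^2P\|_*\big).
\]
Differentiate the equation for $P$ twice and use $\|\na P\|_\infty\le C(1+\|\na^2P\|_*)$:
\[
\frac d{dt}\|\na^2P\|_*\le C\big(\|\na u\|_\infty\|\na^2P\|_*+\|\na^2u\|_*\|\na P\|_\infty+\|\na^3u\|_*\big)\le Ca_1\big(1+\|\na^2P\|_*\big).
\]
Gronwall's inequality proves the bounds for $Q$ and $\na u$.

Finally, $u_t=\dot u-u\cdot\na u$ and $u_{tt}=\ddot u-u\cdot\na(\dot u+u_t)-u_t\cdot\na u$. By Lemma \ref{lem:grad} and \eqref{mult},
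\[
\|\na^2u_t\|_2\le\|\na^2\dot u\|_2+Ca,\qquad\|\na u_{tt}\|_2\le\|\na\ddot u\|_2+C\big(\|\na^2\dot u\|_2+a^2\big).
\]
The remaining bounds follow from \eqref{c0}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following case of the local existence theorem for symmetric hyperbolic--parabolic systems \cite[Chapter II]{Ka}; see also \cite{VK}. For $U=(\rho,v)\in(0,\infty)\times\R^m$, consider in $\R^3$ the system
\[
\rho_t+\alpha(v)\cdot\na\rho=f_1(U,\na v),\qquad A^0(U)v_t-B^{jk}\partial_j\partial_kv=f_2(U,\na U).
\]
Assume that $\alpha,A^0,f_1,f_2$ are smooth and that $f_1,f_2$ vanish at a constant state $\tilde U$. Assume also that $A^0$ and the constant matrices $B^{jk}=B^{kj}$ are symmetric, and that $A^0$ and $B^{jk}\xi_j\xi_k$, $\xi\ne0$, are positive definite. If $U_0-\tilde U\in H^8$ and $\inf\rho_0>0$, there is a unique solution with
\[
U-\tilde U\in C([0,T_0];H^8),\qquad\na v\in L^2(0,T_0;H^8),\qquad\inf\rho>0 .
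\]
The time $T_0>0$ depends only on upper bounds for $\|U_0-\tilde U\|_{H^8}$ and $1/\inf\rho_0$.

\begin{pro}\label{pro:reg}
Suppose that $\tilde\rho>0$, $\inf\rho_0>0$, $|d_0|=1$, $(\rho_0-\tilde\rho,u_0,d_0-\one)\in C_c^\infty$, and that \eqref{hyp} holds. Then there is a global regular solution, and $\rho\le\frac74\bar\rho$.
\end{pro}

\begin{proof}
Take $v=(u,d,b)$ with $b(0)=\na d_0$. Replace $\na d\cdot\Delta d$ by $b\cdot\dv b$ in \eqref{mom}, and replace \eqref{dir} by
\[
d_t-\Delta d=|b|^2d-u\cdot b,\qquad b_t-\Delta b=\na(|b|^2d-u\cdot b).
\]
The quoted theorem gives a solution on a maximal interval $[0,T^*)$. The difference $b-\na d$ solves the heat equation with zero data, so $b=\na d$. Then $\phi=|d|^2-1$ solves $\dot\phi-\Delta\phi=2|\na d|^2\phi$ with zero data, so $|d|=1$. The solution is therefore regular. By Proposition \ref{pro:key} and continuity in time, $\rho\le\frac74\bar\rho$ on $[0,T^*)$.

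Suppose that $T^*<\infty$. By \eqref{mass} and \eqref{b2}, $\rho$ has a positive lower bound. Lemmas \ref{lem:H2}--\ref{lem:top} then bound $U$, $\na U$ and $\na^2u$ in $L^\infty$ on $[T^*/2,T^*)$. Divide the momentum equation by $\rho$ and perform the $H^8$ energy estimate. Put $n=\|U-\tilde U\|_{H^8}$. By Moser's inequalities \cite[Chapter 2]{Ma}, the lower-order terms in the equations for $v$ are bounded in $H^7$ by $Cn$. For multi-indices $|\ell|\le8$, the same inequalities give
\[
\|[\partial^\ell,u\cdot\na]\rho\|_2+\|\partial^\ell(\rho\dv u)\|_2+\|[\partial^\ell,\rho^{-1}]Lu\|_2\le C\big(n+\|\na v\|_{H^8}\big).
\]
Integration by parts thus yields
\[
\frac d{dt}n^2+c\|\na v\|_{H^8}^2\le Cn\big(n+\|\na v\|_{H^8}\big).
\]
So $n$ stays bounded and the solution extends past $T^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ve$ be as in Proposition \ref{pro:key}. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$.

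\medskip\noindent\emph{Step 1. Approximation of the data.}
We first remove the vacuum by adding a constant to the pressure. For small $\delta>0$, let
\[
\rho_0^\delta=(\rho_0^\gamma+\delta^\gamma)^{1/\gamma},\qquad\tilde\rho^\delta=(\tilde\rho^\gamma+\delta^\gamma)^{1/\gamma}.
\]
This leaves $Q_0$ unchanged, and
\[
\max\{\rho_0,\delta\}\le\rho_0^\delta\le\rho_0+\delta,\qquad|\na\rho_0^\delta|\le|\na\rho_0|,\qquad|\rho_0^\delta-\tilde\rho^\delta|\le|\rho_0-\tilde\rho| .
\]
By \eqref{G}, the new potential energy density is at most $G(\rho_0)$ if $\tilde\rho=0$, and at most $C|\rho_0-\tilde\rho|^2$ if $\tilde\rho>0$. Its integral therefore tends to $\int G(\rho_0)$ as $\delta\to0$.

If $\tilde\rho>0$, then $\rho_0\ge\tilde\rho/2$ outside a ball, so $u_0\in H^2$. In this case we take $u_0^\delta=u_0$.

If $\tilde\rho=0$, then $N_0\in L^1\cap H^1$. Since $|\xi|^{-1}$ is locally square integrable, $w=L^{-1}\dv N_0$ belongs to $H^2$. By \eqref{comp}, $v=u_0-w$ satisfies $Lv=-\rho_0^{1/2}g$. We take
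\[
u_0^\delta=w+\chi_Rv\in H^2,\qquad R=\delta^{-1/2}.
\]
By Hardy's inequality, $v/|x|\in L^2$. Hence $\na u_0^\delta$ is bounded in $H^1$, and
\[
(\rho_0^\delta)^{-1/2}|Lu_0^\delta-\dv N_0|=(\rho_0^\delta)^{-1/2}|L(\chi_Rv)|\le|g|+C\big(|\na v|+|v|/|x|\big)
\]
is bounded in $L^2$. We also have $|u_0^\delta|\le|u_0|+|w|$ and $\delta|\chi_Rv|^2\le C|v|^2/|x|^2$. So dominated convergence gives $\int\rho_0^\delta|u_0^\delta|^2\to\int\rho_0|u_0|^2$. Multiplication by $\chi_R$ is uniformly bounded on $L^2$ and on $D^1$, hence on $\dot H^\beta$. Since $C_c^\infty$ is dense, $u_0^\delta\to u_0$ in $\dot H^\beta$.

In both cases, fix $\delta$ and approximate $Q_0$ in $\cW$, $u_0^\delta$ in $H^2$, and $d_0-\one$ in $D^1\cap D^2\cap D^3$ by functions in $C_c^\infty$. Recover the density from the pressure, and normalize the director to unit length. Because $\rho_0^\delta\ge\delta$, all quantities in \eqref{hyp} and \eqref{K} converge under this approximation. A diagonal choice gives data $(\rho_0^n,u_0^n,d_0^n)$ with far-field densities $\tilde\rho^n\to\tilde\rho$. They converge locally uniformly to $(\rho_0,u_0,d_0)$, satisfy the hypotheses of Proposition \ref{pro:reg}, and satisfy \eqref{K} with a single $K$.

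\medskip\noindent\emph{Step 2. Existence and regularity.}
The corresponding global solutions obey the estimates of Sections 3 and 4 uniformly in $n$. The functions $\rho^n,u^n,d^n,\na d^n$ are uniformly bounded. Their gradients are bounded in $L^\infty(0,T;L^6)$, and their time derivatives in $L^2(0,T;L^6)$. They are therefore equicontinuous, and a subsequence converges locally uniformly on $\R^3\times[0,\infty)$. The limit $(\rho,u,d)$ solves \eqref{mass}--\eqref{data}, with $0\le\rho\le\frac74\bar\rho$ and $|d|=1$. By lower semicontinuity it satisfies \eqref{en}, the bounds of Lemma \ref{lem:H2}, \eqref{b1} and \eqref{d0}. From \eqref{b2} and \eqref{c0} it also inherits
\begin{gather*}
\na u\in L^2(0,T;H^2),\qquad\na u_t\in L^2(0,T;L^2),\qquad\na d\in L^2(0,T;H^3),\\
\sqrt t\,(\na u_t,\na^4d)\in L^\infty(0,T;L^2),\qquad\sqrt t\,\na d_{tt}\in L^2(0,T;L^2).
\end{gather*}

This is all of \eqref{class} except the assertion on $\rho$ and the continuity in time. Lemma \ref{lem:tr}, with $(\phi,k)=(\rho,1)$ and $(\phi,k)=(P,\gamma)$, gives the first line of \eqref{class}. The embedding
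\[
L^2(0,T;H^{j+1})\cap H^1(0,T;H^{j-1})\subset C([0,T];H^j)
\]
gives $\na u,d_t\in C([0,T];H^1)$ and $\na d\in C([0,T];H^2)$. By interpolation and Sobolev embedding, every derivative in \eqref{mass}--\eqref{dir} is continuous for $t>0$. So the solution is classical.

\medskip\noindent\emph{Step 3. Uniqueness.}
Let $(\rho^*,u^*,d^*)$ be another solution in the class \eqref{class} with the same data. Dots and $a\in L^2(0,T)$ refer to the solution just constructed, and we enlarge $a$ so that $\|\na u\|_\infty\le a$. Put
\[
w=u^*-u,\quad\eta=\rho^*-\rho,\quad\pi=P^*-P,\quad\zeta=d^*-d,\qquad J(t)=\int_0^t\|\na w\|_2^2\,ds .
\]
Then
\begin{gather}
\dot\eta+\eta\dv u=-\dv(\rho^*w),\qquad\dot\pi+\gamma\pi\dv u=-w\cdot\na P^*-\gamma P^*\dv w,\label{u1}\\
\rho^*(w_t+u^*\cdot\na w)=\dv(S^*-S)-\rho^*w\cdot\na u-\eta\dot u .\label{u2}
\end{gather}
Let $l=3/2$ if $\tilde\rho=0$, and $l=2$ if $\tilde\rho>0$. The right-hand sides in \eqref{u1} are bounded by $C\|\na w\|_2$ in $L^l$ and $L^2$ respectively; when $\tilde\rho=0$ this uses $\rho^*\in L^\infty(0,T;L^6)$. Also
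\[
\|\zeta_t-\Delta\zeta\|_2\le C\big(\|\na\zeta\|_2+\|\na w\|_2\big).
\]
Integrating \eqref{u1} along the flow, and using \eqref{heat} with Gronwall's inequality, we obtain
\[
\|\eta\|_l+\|\pi\|_2+\|\na\zeta\|_2+\|M^*-M\|_2\le CJ^{1/2}.
\]
We have $\|\dot u\|_6\le Ca$. If $\tilde\rho>0$, we also have $\tilde\rho\|\dot u\|_2\le\|\rho\dot u\|_2+\|\rho-\tilde\rho\|_3\|\dot u\|_6\le Ca$. In both cases, $\|\eta\dot u\|_{6/5}\le CaJ^{1/2}$.

Test \eqref{u2} with $\chi_R^2w$, which tends boundedly to $w$ in $D^1$ as $R\to\infty$. The cutoff adds a convection term bounded by
\[
C\|\chi_R\sqrt{\rho^*}\,w\|_2\|u^*\|_6\|w\|_6\|\na\chi_R\|_6\le CR^{-1/2}\|\chi_R\sqrt{\rho^*}\,w\|_2 .
\]
Gronwall's inequality bounds $\|\chi_R\sqrt{\rho^*}\,w\|_2$ uniformly in $R\ge1$. Letting $R\to\infty$ gives
\[
\tfrac12\|\sqrt{\rho^*}\,w(t)\|_2^2+\mu J(t)\le C\int_0^ta\big(\|\sqrt{\rho^*}\,w\|_2^2+J^{1/2}\|\na w\|_2\big)ds .
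\]
By Young's and Gronwall's inequalities, $J=0$. The two solutions therefore coincide.

\medskip\noindent\emph{Step 4. Large-time behavior.}
The constants in \eqref{L6}, \eqref{en} and Lemma \ref{lem:H2} do not depend on $T$. Hence $y$ and $\|Q\|_6^6$ are integrable on $(0,\infty)$. By \eqref{stress} and \eqref{calc},
\[
|y'|\le C\big(1+\|\na\dot u\|_2+\|\na^2d_t\|_2\big),\qquad\Big|\frac d{dt}\|Q\|_6^6\Big|\le C\|Q\|_2\|\na u\|_2\le C .
\]
By \eqref{H2}, both functions are uniformly continuous, so both tend to zero.

Since $\|W\|_6$ and $\|\na d\|_2$ are bounded, interpolation gives $\|\na u\|_r+\|\na d\|_{W^{1,k}}\to0$. Also
\[
\int\rho^{1/2}|u|^4\le\|\sqrt\rho\,u\|_2\|u\|_6^3\to0 .
\]
If $\tilde\rho>0$, then $|\rho-\tilde\rho|\le C|Q|$, so $\rho-\tilde\rho$ is bounded in $L^2\cap L^\infty$ and tends to zero in $L^6$. If $\tilde\rho=0$, then $\rho$ is bounded in $L^\gamma\cap L^\infty$ and tends to zero in $L^{6\gamma}$. In each case interpolation gives $\|\rho-\tilde\rho\|_p\to0$ for the stated $p$. This proves \eqref{decay}.
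\end{proof}

\end{document}
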